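\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[$L^2$ cohomology of positively curved metrics]{Positively curved singular Hermitian metrics with infinite-dimensional $L^2$ cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
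We examine the $L^2$ Dolbeault complex of a positively curved singular Hermitian metric $h$ on a vector bundle. After twisting $h$ by $\det h$, this complex is known to resolve a coherent sheaf. We prove that both finiteness and coherence can fail if the twist is omitted, or is replaced by $(\det h)^\ep$ with any $0\le\ep<1$. First, every projective manifold of dimension $n\ge4$ carries strictly positively curved metrics whose $L^2$ cohomology is infinite-dimensional and non-Hausdorff in any prescribed degree $2\le q\le n-2$. Second, the higher cohomology sheaves need not be coherent, already in degree one and rank two. As an application, smooth metrics on a fixed bundle with a fixed positive lower bound for the Griffiths curvature can have arbitrarily many arbitrarily small Dolbeault eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide whether the finiteness properties behind $L^2$ methods hold for singular Hermitian metrics that are positive only in the sense of Griffiths. Let $E$ be a holomorphic vector bundle on an $n$-dimensional complex manifold $X$. As in \cite{BP}, \cite{Rau}, a singular Hermitian metric $h$ on $E$ is called \emph{positively curved} if $|\xi|^2_{h^*}$ is plurisubharmonic for all local holomorphic sections $\xi$ of $E^*$.

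Let $\cL^q(h)$ be the sheaf of $E$-valued $(n,q)$-forms $u$ such that $u$ and $\dbar u$ are locally square integrable with respect to $h$. We write $\cH^q(h)$ for the cohomology sheaves of the complex $(\cL^\bullet(h),\dbar)$. When $X$ is compact, we write $H^{n,q}_{(2)}(X,h)$ for the cohomology of its global sections. We have $\cH^0(h)=K_X\otimes E(h)$, where $E(h)$ is the higher rank multiplier sheaf of de Cataldo \cite{deC}.

For a positively curved line bundle, the theorems of H\"ormander and Nadel \cite{Nad} say that $\cL^\bullet(h)$ resolves a coherent sheaf. In higher rank the proofs require a lower bound for the curvature in the sense of Nakano. Hosono \cite{Hos} showed that regularization by convolution need not provide such a bound. Moreover, for smooth metrics the $L^2$ estimate with its optimal constant is equivalent to Nakano semipositivity \cite{DNWZ}. Neither result excludes a qualitative theory, in which the constant depends on $h$ and finitely many obstructions are allowed. For smooth $h$, ellipticity gives such a theory with no curvature assumption. This leads to two questions about a positively curved $h$.
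\begin{enumerate}
\item[(A)] If $X$ is compact, is $H^{n,q}_{(2)}(X,h)$ finite-dimensional?
\item[(B)] Is $\cH^q(h)$ coherent?
\end{enumerate}

For $q=0$, question (B) is a conjecture of Inayama \cite{Ina3}. It was proved by Hosono for metrics induced by sections \cite{Hos}, and further cases are treated in \cite{Ina3}, \cite{Zou}, \cite{Wu}. For $q=n$, Griffiths positivity suffices for the $L^2$ estimate (see \cite{Mat}). In the intermediate degrees, the general results use the determinant twist of Demailly and Skoda \cite{DS}. Fix a smooth metric $h_0$ on $\det E$ and put
\[
h^{[\ep]}=h\cdot(\det h/h_0)^{\ep}\qquad(\ep\ge0).
\]
For $\ep\ge1$, both questions have an affirmative answer for $h^{[\ep]}$ (\cite{Ina1}, \cite{Ina2}; see Proposition \ref{known}).

We prove two main theorems, which answer (A) and (B) in the negative for $h=h^{[0]}$ and for every twist $\ep<1$. The first is global.

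\begin{theorem}\label{main1}
Let $X$ be a projective manifold of dimension $n$, let $A$ be a very ample line bundle, and let $F$ be a vector bundle of rank $r$ on $X$. Let $2\le q\le\min(n-2,r)$ and $0\le\ep<1$. For every sufficiently large $m$, the bundle $E=F\otimes A^m$ has a strictly positively curved singular Hermitian metric $h$ with the following properties.

$(1)$ $h$ is smooth outside a divisor, and $h^*$ is continuous on $X$.

$(2)$ The range of $\dbar\colon L^2_{n,q-1}(X,h^{[\ep]})\to L^2_{n,q}(X,h^{[\ep]})$ is not closed, and $H^{n,q}_{(2)}(X,h^{[\ep]})$ is infinite-dimensional.
\end{theorem}

Here ``strictly'' means that $h$ is the tensor product of a positively curved metric with a smooth metric of positive curvature on $A$. In particular, the usual Hodge decomposition fails for such a metric on $\mathcal{O}(m)^{\oplus2}$ over $\mathbb{P}^4$. The second theorem is local.

\begin{theorem}\label{main2}
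Suppose that $2\le q\le n-2$, or that $q=1$ and $n\ge5$. Let $r\ge\max(q,2)$ and $0\le\ep<1$. There is a positively curved singular Hermitian metric $h$ on the trivial bundle of rank $r$ near $0\in\C^n$ such that $\cH^q(h^{[\ep]})$ is not of finite type on any neighborhood of $0$.
\end{theorem}

Thus the Demailly--Skoda exponent is the exact threshold for finiteness, even in rank two.

\begin{corollary}\label{threshold}
Fix $n\ge4$, $r\ge2$ and $\ep\ge0$. Let $h$ range over all positively curved metrics on bundles of rank $r$ over $n$-dimensional manifolds $X$. The following are equivalent.

$(1)$ All the spaces $H^{n,q}_{(2)}(X,h^{[\ep]})$, with $X$ compact, are finite-dimensional.

$(2)$ All the sheaves $\cH^q(h^{[\ep]})$ are coherent.

$(3)$ $\ep\ge1$.
\end{corollary}

There is also a consequence for smooth metrics. If $\omega$ is K\"ahler and $i\Theta\ge_{\rm Nak}\omega\otimes{\rm Id}_E$, every eigenvalue of the Dolbeault Laplacian on $(n,q)$-forms is at least $q$. Under the Griffiths bound, there is no such gap even after discarding a fixed number of eigenvalues.

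\begin{corollary}\label{smooth}
Let $X,E,q,h$ be as in Theorem \ref{main1} with $\ep=0$, and let $\omega$ be the Fubini--Study form of $A$. Let $h_j$ be any sequence of smooth metrics increasing to $h$ almost everywhere. For every $c>0$, the number of eigenvalues at most $c$ of the Dolbeault Laplacian of $(\omega,h_j)$ on $(n,q)$-forms tends to infinity. For the metric $h$ constructed below, there is such a sequence with $i\Theta_{h_j}\ge_{\rm Grif}\omega\otimes{\rm Id}_E$.
\end{corollary}

When $r=q$, all these eigenvalues are nonzero by Le Potier's vanishing theorem \cite{LeP}. So that theorem has no accompanying $L^2$ estimate which is uniform over such metrics for a fixed $\omega$.

We outline the construction in the simplest case $n=4$, $q=r=2$, $\ep=0$. In coordinates $(z_0,z_1,z_2,w)$, the dual metric is
\[
(|z|^2+|w|^2)^{2b}|z|^2\Bigl(|w|^{2M}\bigl(|z_1^5\xi_1|^2+|z_2^5\xi_2|^2\bigr)+\rho(z)\,|z_0^5(\xi_1+\xi_2)|^2\Bigr),
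\]
where $\log\rho$ is a radial plurisubharmonic function with zero Lelong number. On the slice $|w|^2=e^{-t}$ there is a section which is almost holomorphic wherever $\rho\gg|w|^{2M}$. The exponents are chosen so that cutting it off over an interval of length $R$ in $-\log|z|^2$ costs $1/R$. The available length $R(t)$ depends on $\rho$, and $1/R(t)$ acts as a weight in the variable $w$. Positivity of $h$ does not force $\log R(t)$ to be convex. We make it a staircase, and each step yields a small exact form all of whose primitives are large.

For constant $\rho$, the slices are modeled on a pull-back of the universal quotient bundle on projective space, the classical example separating Griffiths from Nakano semipositivity. Lacunary series similar to our $\rho$ occur in a different counterexample of Wu \cite{Wu}. The new ingredient is the use of the cut-off length as a weight. We do not address (B) for $q=0$, and we do not decide (A) for $q=1$ or $q=n-1$.

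Section \ref{prelim} fixes notation and recalls known facts. Section \ref{model} introduces the model metrics and proves two estimates for them. Theorem \ref{main1}, the corollaries, and the case $q\ge2$ of Theorem \ref{main2} are proved in Section \ref{range}, and the case $q=1$ in Section \ref{first}. Section \ref{positive} gives a weaker finiteness statement which holds for every positively curved metric.

\section{Singular Hermitian metrics and their $L^2$ complexes}\label{prelim}

\subsection*{\indent Notation.}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. The pairing of $E^*$ and $E$ is denoted by $(\cdot,\cdot)$. Norms of forms are taken with respect to a smooth Hermitian metric on $X$. We abbreviate plurisubharmonic to psh.

\medskip
A positively curved metric $h$ is finite and positive definite almost everywhere. Since $h^*$ is locally bounded, $h$ is locally bounded below by a smooth metric. Forms in $L^2_{loc}(h)$ therefore have $L^2_{loc}$ coefficients, and $\dbar$ is always taken in the sense of currents. The sheaves $\cL^q(h)$ are fine. They do not change if $h$ is replaced by a locally comparable metric. The same remarks apply to $h^{[\ep]}$.

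Call a function $a\ge0$ \emph{log-psh} if $\log a$ is psh. This class is closed under products, positive powers, sums and locally uniformly convergent series. If holomorphic sections $v_i$ generically generate $E$ and the $a_i\not\equiv0$ are log-psh, then
\begin{equation}\label{sections}
|\xi|_{h^*}^2=\sum_i a_i|(\xi,v_i)|^2
\end{equation}
defines a positively curved metric $h$, and $|v_i|^2_h\le1/a_i$.

\begin{proposition}[{\cite{DS}, \cite[Proposition 4.1.3]{deC}, \cite[Theorem 3.1]{Ina3}}]\label{known}
Let $h$ be a positively curved metric on a trivial bundle, let $\varphi$ be psh, and put $h_1=h\,(\det h)\,e^{-\varphi}$. Then $\cH^0(h_1)$ is coherent and $\cH^q(h_1)=0$ for $q\ge1$.
\end{proposition}

Indeed, $h_1=h'\det h'$ with $h'=he^{-\varphi/(r+1)}$, and such a metric is locally an increasing limit of smooth Nakano semipositive metrics. By the Cartan--Serre finiteness theorem, this proves that $(3)$ implies $(1)$ and $(2)$ in Corollary \ref{threshold}. The converse implications follow from Theorems \ref{main1} and \ref{main2} with $q=2$.

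\begin{lemma}[{\cite[Chapter VIII, Lemma 7.3]{DemCG}}]\label{extension}
If forms $u,f$ with $L^2_{loc}$ coefficients satisfy $\dbar u=f$ outside a proper analytic subset, then $\dbar u=f$ everywhere.
\end{lemma}

\section{Definition and estimates of the model metrics}\label{model}

\subsection{The metrics}
Fix $q\ge2$, $n\ge q+2$ and $0\le\ep<1$. Choose an integer $\nu\ge0$ such that
\[
\delta:=\nu/d\ge\ep,\qquad\text{where } d:=\nu+q^2+1.
\]
We use coordinates $(z,w,y)\in\C^{q+1}\times\C\times\C^{n-q-2}$, with $z=(z_0,z')$ and $z'=(z_1,\dots,z_q)$. If $n=q+2$, the variable $y$ and all integrations over it are omitted. We put
\[
L=-\log|z|^2,\qquad t=-\log|w|^2 .
\]
The torus $\mathbb{T}=(S^1)^{q+2}$ acts by rotating $z_0,\dots,z_q,w$. Let $v_1,\dots,v_q$ be the standard frame of the trivial bundle of rank $q$. Put $v_0=v_1+\dots+v_q$ and $\xi_a=(\xi,v_a)$.

\begin{definition}\label{defmodel}
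Let $M$ be a positive multiple of $d$. Near the origin, let $\rho\not\equiv0$ be a bounded log-psh function of $|z|$, and let $\psi$ be a $\mathbb{T}$-invariant psh function. Put
\begin{gather*}
G(\xi)=|w|^{2M}\sum_{a=1}^q|z_a|^{2d}|\xi_a|^2+\rho\,|z_0|^{2d}|\xi_0|^2,\\
h^*=\bigl(e^\psi|z|^2(\det G)^{\delta-\ep}\bigr)^{1/(1+q\ep)}\,G,\qquad \hat h=h(\det h)^\ep .
\end{gather*}
\end{definition}

The form $G$ is a rank one perturbation of a diagonal form, so
\[
\det G=|w|^{2M(q-1)}|z_0\cdots z_q|^{2d}\Delta,\qquad
\Delta:=|w|^{2M}|z_0|^{-2d}+\rho\sum_{a=1}^q|z_a|^{-2d}.
\]
After expansion this is a sum of log-psh functions. Hence $h$ has the form \eqref{sections} and is positively curved. Moreover $\hat h^*=e^\psi|z|^2(\det G)^\delta G$.

Fix an integer $b\ge0$ and put
\[
N=M+\delta M(q-1)+b\in\mathbb{Z},\qquad W=e^\psi|w|^{-2b},\qquad\gamma=\rho\,|w|^{-2M}.
\]
Then
\begin{equation}\label{hhat}
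\begin{gathered}
\hat h^*=|w|^{2N}|z_0\cdots z_q|^{2\nu}\,W|z|^2\Delta^\delta\,G_\gamma,\\
G_\gamma(\xi):=\sum_{a=1}^q|z_a|^{2d}|\xi_a|^2+\gamma|z_0|^{2d}|\xi_0|^2 .
\end{gathered}
\end{equation}
We will study the Fourier mode given by the monomial
\[
\mu=w^{N-1}(z_0\cdots z_q)^\nu(z_1\cdots z_q)^q .
\]
We identify $(n,j)$-forms with $(0,j)$-forms by means of the coordinates, and call them forms of degree $j$.

\subsection{Two integral operators}
Put $s_a=-\log|z_a|^2$ and $x=(s_0,\dots,s_q,t)\in\R^{q+2}$. We also use the linear coordinates $(\lambda_1,\dots,\lambda_q,\ell,t)$ on $\R^{q+2}$ determined by
\[
s_0=\ell+|\lambda|,\qquad s_a=s_0-\lambda_a\quad(1\le a\le q),\qquad|\lambda|:=\lambda_1+\dots+\lambda_q .
\]
Let $O=\{\lambda_1,\dots,\lambda_q\ge0\}\subset\R^q$. Orient its facets $F_a=O\cap\{\lambda_a=0\}$ so that $\partial O=\sum F_a$. Then $\partial F_a=\sum_{a'\ne a}F_{aa'}$, where $F_{aa'}=-F_{a'a}$ is the oriented face $F_a\cap F_{a'}$. Fix a smooth function $\kappa\ge0$ on $\R^{q+2}$ of integral one, on whose support all of $s_a,\lambda_a,\ell,t$ lie in $[-1,1]$.

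Let $U=U'\times V$, where $U'\subset\C^{q+2}$ is a small polydisc centered at $0$ and $V$ is a small open set in the $y$-space. Let $u\in L^2(U,\hat h)$ be a form of degree $j$. Discard its terms containing some $d\bar y_i$, and write the rest as $\mu\sum_Iu_I\,\dbar x_I$. Average each $u_I$ over $\mathbb{T}$, and convolve the resulting function of $x$ with $\kappa$. For almost every $y$, we obtain a smooth $\C^q$-valued form
\[
\tilde u=\sum_I\tilde u_I\,dx_I=\sum_{a=1}^q\tilde u^a\,v_a
\]
on the region where all the $x_i$ are large. On $\mathbb{T}$-invariant functions, $\dbar$ in the variables $(z,w)$ equals $\sum\dbar x_i\,\partial/\partial x_i$. Hence $\widetilde{\dbar u}=d\tilde u$ whenever $\dbar u$ is also square integrable.

Integrating over $\lambda$, with the differentials $d\lambda_a$ written first, we define forms in $(\ell,t)$ by
\[
Pu=\sum_{a=1}^q\int_{\partial F_a}\tilde u^a=\sum_{a<a'}\int_{F_{aa'}}(\tilde u^a-\tilde u^{a'}),\qquad Qu=\sum_{a=1}^q\int_{F_a}\tilde u^a .
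\]
Their degrees are $j-q+2$ and $j-q+1$. They are defined for large $\ell$ and $t$, and depend on the parameter $y$.

To estimate them, let $\Psi(\ell,t,y)$ and $\Gamma(\ell,t)$ be the suprema of
\[
W(\rho+|w|^{2M})^\delta\qquad\text{and}\qquad 1+\gamma,
\]
respectively, over the set where $|z_a|^2\le e^{1-\ell}$ for all $a$ and $e^{-t-1}\le|w|^2\le e^{1-t}$. Note that $L\ge\ell-O(1)$ on this set. Let $\|u\|_y^2$ be the integral of $|u|^2_{\hat h}$ over $U'\times\{y\}$. Let $\cN_u(\ell,t,y)$ be the integral over the part of this slice where the coordinates $\ell,t$ are within $1$ of the given values. Then $\cN_u$, and its integrals with respect to $\ell$, to $t$, or to both, are $\lesssim\|u\|^2_y$.

\begin{proposition}\label{PQ}
For almost every $y$, the integrals above converge and define smooth forms with the following properties.

$(1)$ If $\dbar u\in L^2(U,\hat h)$, then $Q(\dbar u)=Pu-(-1)^q\,dQu$.

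$(2)$ If $u$ has degree $q-1$ and $Pu=P_\ell u\,d\ell+P_tu\,dt$, then
\[
|P_\ell u|^2\lesssim\Psi\cN_u,\qquad|P_tu|^2\lesssim e^{\ell-t}\Psi\cN_u,\qquad|Qu|^2\lesssim\Gamma\Psi\cN_u .
\]

$(3)$ If $u$ has degree $q-2$, then $|Pu|^2\lesssim e^\ell\Psi\cN_u$.
\end{proposition}

\begin{proof}
Let $B(x)=x-\operatorname{supp}\kappa$, and let $n_u(x)$ be the integral of $|u|_{\hat h}^2$ over the part of the slice lying above $B(x)$. The forms $\dbar x_I$ are orthogonal, with squared length $\approx\exp(\sum_{i\in I}x_i)$. Lebesgue measure is a constant multiple of $\exp(-\sum_i x_i)\,dx$ times the Haar measure of $\mathbb{T}$. For a constant covector $\xi$, the Cauchy--Schwarz inequality and \eqref{hhat} therefore give
\[
|(\xi,\tilde u_I(x))|^2\lesssim n_u(x)\,\sup_{B(x)}\Bigl(W|z|^2\Delta^\delta G_\gamma(\xi)\,e^{s_0+(q+1)(s_1+\dots+s_q)-\sum_{i\in I}x_i}\Bigr).
\]
Suppose that $\lambda\in O$. Then $\ell\le s_a\le s_0$ for all $a$. On $B(x)$ this gives
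\[
|z|^2\lesssim e^{-\ell},\qquad W\Delta^\delta\lesssim\Psi e^{\nu s_0}.
\]
We also have
\[
s_0+(q+1)(s_1+\dots+s_q)=(q^2+1)s_0+q\ell-|\lambda| .
\]
Let $v_1^*,\dots,v_q^*$ be the dual frame. On $F_a$ we have $s_a=s_0$, so $G_\gamma(v_a^*)\lesssim\Gamma e^{-ds_0}$. The covector $v_a^*-v_{a'}^*$ annihilates $v_0$, so on $F_{aa'}$ we have $G_\gamma(v_a^*-v_{a'}^*)\lesssim e^{-ds_0}$, with no factor $\Gamma$.

Suppose that $dx_I$ contains $j_1$ of the differentials $ds_a$, and contains $dt$ with multiplicity $j_2\in\{0,1\}$. Since $d=\nu+q^2+1$, we obtain
\begin{equation}\label{decay}
\begin{aligned}
|\tilde u_I^a|^2&\lesssim\Gamma\Psi\,e^{(q-1-j_1)\ell-j_2t-|\lambda|}\,n_u(x)&&\text{on }F_a,\\
|\tilde u_I^a-\tilde u_I^{a'}|^2&\lesssim\Psi\,e^{(q-1-j_1)\ell-j_2t-|\lambda|}\,n_u(x)&&\text{on }F_{aa'}.
\end{aligned}
\end{equation}
The derivatives of $\tilde u$ satisfy the same bounds. Thus the integrals converge and are smooth in $(\ell,t)$. Apply Stokes' formula on $F_a\cap\{|\lambda|\le R\}$. The contribution of $\{|\lambda|=R\}$ tends to zero as $R\to\infty$ by \eqref{decay}, which proves $(1)$.

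On each face of $O$, the function $e^{-|\lambda|}$ is integrable and the integral of $n_u$ is $\lesssim\cN_u$. Hence $(2)$ and $(3)$ follow from \eqref{decay} and the Cauchy--Schwarz inequality. In $(2)$ we use $(j_1,j_2)=(q-1,0)$ for $P_\ell$ and $Q$, and $(q-2,1)$ for $P_t$. In $(3)$ we use $(q-2,0)$.
\end{proof}

\subsection{An almost closed form}

\begin{proposition}\label{tau}
There is a $C^1$ form $\tau$ of degree $q-2$, independent of $y$, such that $\tau/\mu$ is $\mathbb{T}$-invariant and the following hold.

$(1)$ $P\tau=1$. This remains true if $\kappa$ is replaced by a point mass in its support. Only points with $L=\ell+O(1)$ contribute to the integrals defining $P\tau(\ell,t)$.

$(2)$ There are functions $J_0,J_1\ge0$ of $z$ such that
\[
|\tau|^2_{\hat h}\le\frac{J_0}{|w|^2W\rho^\delta},\qquad|\dbar\tau|_{\hat h}^2\le\frac{\gamma^{-1/(2d)}J_1}{|w|^2W\rho^\delta}.
\]
The integrals of $|z|^{-2}J_0$ and $J_1$ over a shell $\{j\le L\le j+1\}\subset\C^{q+1}$ are finite and independent of $j$.
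\end{proposition}

\begin{proof}
For $1\le a\le q$, put $p_a=|z_a|^2/|z'|^2=e^{\lambda_a}/\sum_i e^{\lambda_i}$. Choose a smooth function $\vartheta\ge0$ on $[0,1]$ whose zero set is $[0,1/(2q)]$, and put
\[
\chi_a=\vartheta(p_a)\Big/\sum_i\vartheta(p_i),\qquad\Omega=c\,d\chi_1\wedge\dots\wedge d\chi_{q-1}.
\]
The map $p$ sends each translate of $\partial O$ homeomorphically onto the open standard simplex. The map $p\mapsto\chi$ sends every face of the closed simplex into itself, so it has degree one. We can therefore choose the constant $c$ so that $\Omega$ has integral $1$ over every translate of $\partial O$.

Since $\sum d\chi_a=0$, the product of any $q-1$ distinct forms $d\chi_a$ is $\pm\Omega/c$. In particular, $|z_a|\approx|z'|$ for all $a\ge1$ on the support of $\Omega$. For each $a$ choose $a'\neq a$, and put
\[
\sigma_a=\pm c\,\chi_a\bigwedge_{i\ne a,a'}d\chi_i ,
\]
with the sign for which $d\sigma_a=\Omega$. On $F_a$ we have $p_a\le e^{-\max\lambda_i}$. Hence $\sigma_a$ has compact support on $F_a+\lambda^0$, uniformly for bounded $\lambda^0$, and
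\[
\sum_a\int_{\partial F_a+\lambda^0}\sigma_a=\int_{\partial O+\lambda^0}\Omega=1 .
\]
Let $\sigma_a'$ and $\Omega'$ be obtained by replacing $d$ by $\dbar$, and define
\[
\tau=\mu\sum_{a=1}^q\sigma'_a\,v_a,\qquad\text{so that}\qquad\dbar\tau=\mu\,\Omega'\,v_0 .
\]
The coefficients of $(z_1\cdots z_q)^q\sigma_a'$ are smooth for $z'\neq0$ and homogeneous in $z'$ of degree $q^2-q+2\ge2$. Thus $\tau$ is $C^1$, and $(1)$ holds.

We have $|\sigma_a'|\lesssim|z'|^{2-q}$, $|\Omega'|\lesssim|z'|^{1-q}$ and $\Delta^\delta\ge\rho^\delta|z'|^{-2\nu}$. In the metric dual to $G_\gamma$, we have $|v_a|^2\lesssim|z'|^{-2d}$ on the support of $\sigma'_a$. On the support of $\Omega'$ we have
\[
|v_0|^2\lesssim\min\bigl(\gamma^{-1}|z_0|^{-2d},\,|z'|^{-2d}\bigr)\le\gamma^{-1/(2d)}|z_0|^{-1}|z'|^{1-2d}.
\]
By \eqref{hhat}, the inequalities in $(2)$ hold with
\[
J_0=C|z|^{-2}|z'|^{2-2q},\qquad J_1=C|z|^{-2}|z_0|^{-1}|z'|^{1-2q}.
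\]
Both $|z|^{-2}J_0$ and $J_1$ are locally integrable on $\C^{q+1}\setminus\{0\}$ and homogeneous of degree $-2(q+1)$. This proves the last assertion.
\end{proof}

From now on, $\eta\colon\R\to[0,1]$ is a smooth function equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. When integrating the bounds in $(2)$, we use that $|w|^{-2}$ times the area element of the $w$-plane projects to $\pi\,dt$.

\section{Metrics for which the range of $\dbar$ is not closed}\label{range}

In this section we take
\begin{gather*}
b=2n+6,\qquad M=8db,\qquad e^\psi=(|z|^2+|w|^2+|y|^2)^{2b},\\
\rho=\sum_{k\ge1}T_k^{-M}|z|^{2/T_{k+1}},\qquad\text{where } T_1=1,\quad T_{k+1}=e^{2bT_k}.
\end{gather*}
The function $\rho$ is continuous and log-psh. Uniformly in $k$, we have
\begin{equation}\label{rho}
\rho\gtrsim T_k^{-M}\quad(0\le L\le T_{k+1}),\qquad
\rho\lesssim e^{-L/T_{k+1}}+T_{k+1}^{-M}\quad(L\ge0).
\end{equation}
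Let $\zeta$ be a cut-off function of $|z|^2+|y|^2$, with small support and equal to $1$ near $0$. For large $k$, put
\[
u_k=\zeta\,\eta(L/T_{k+1})\,\tau\wedge\dbar\bigl(1-\eta(t-T_k)\bigr),\qquad f_k=\dbar u_k .
\]
These forms have degrees $q-1$ and $q$. We can arrange that they are all supported in a prescribed neighborhood of the origin.

\begin{lemma}\label{small}
We have $u_k\in L^2(\hat h)$ and $\|f_k\|_{\hat h}\lesssim e^{-(n+2)T_k}$.
\end{lemma}

\begin{proof}
Write $T=T_k$ and $R=T_{k+1}=e^{2bT}$. On the support of $u_k$ we have $T\le t\le T+1$ and $0\le L\le R$. By \eqref{rho}, on this set
\[
\rho^{-\delta}\lesssim T^M,\qquad\gamma^{-1/(2d)}\lesssim T^{4b}R^{-2},\qquad W^{-1}\le|w|^{-2b}\lesssim e^{bT}.
\]
Where $d\zeta\ne0$ we have the better bound $W^{-1}\lesssim e^{-bT}$. Moreover,
\[
|\dbar\eta(t-T)|^2\lesssim e^T,\qquad|\dbar\eta(L/R)|^2\lesssim R^{-2}|z|^{-2}.
\]
Proposition \ref{tau} shows that $u_k\in L^2(\hat h)$. In $f_k$, the derivative falls on $\eta(L/R)$, on $\tau$, or on $\zeta$. Summing over the $O(R)$ shells, and using $\int_{|z|\le1}J_0<\infty$ for the last term, we get
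\[
\|f_k\|^2_{\hat h}\lesssim e^TT^M\bigl(e^{bT}R^{-1}+e^{bT}T^{4b}R^{-1}+e^{-bT}\bigr)\lesssim e^{(2-b)T}.
\]
Since $b-2=2(n+2)$, the lemma follows.
\end{proof}

Next we construct functionals which detect the $f_k$ and control all their primitives. Let $U$ be any small polydisc centered at the origin, and fix $t_0$ so large that $P$ and $Q$ are defined for $\ell,t\ge t_0$. For large $k$, with $T$ and $R$ as above, let $C_k$ be the polygonal path
\[
(2T,t_0)\longrightarrow(2T,2T)\longrightarrow(2MTR,\,2T)
\]
in the $(\ell,t)$-plane. For $f\in L^2(U,\hat h)$ of degree $q$, let $\Phi_k(f)$ be the mean value of $\int_{C_k}Qf$ over the ball $B_k=\{|y|^2\le e^{-2T}\}$.

\begin{lemma}\label{dual}
For all sufficiently large $k$, the following hold.

$(1)$ $\Phi_k(f_k)=1$, and $\Phi_k(f_i)=0$ for $i\neq k$.

$(2)$ If $u$ and $\dbar u$ belong to $L^2(U,\hat h)$, then $|\Phi_k(\dbar u)|\lesssim e^{nT_k}\|u\|_{\hat h}$, with a constant independent of $k$ and $u$.
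\end{lemma}

\begin{proof}
By Proposition \ref{PQ}$(1)$,
\begin{equation}\label{path}
\int_{C_k}Q(\dbar u)=\int_{C_k}Pu-(-1)^q\,[Qu]_{\partial C_k}.
\end{equation}
Both sides involve only points with $L\ge2T-O(1)$ and $t\le2T+1$. If $i<k$, then $L\le T$ on the support of $u_i$. If $i>k$, then $t\ge R$ there. Thus $\Phi_k(f_i)=0$ for $i\ne k$.

For $u=u_k$, only the first segment of $C_k$ contributes to the right side of \eqref{path}. The factor $\zeta\,\eta(L/R)$ equals $1$ when $L=2T+O(1)$ and $y\in B_k$. By Proposition \ref{tau}$(1)$, along this segment $P_tu_k$ is an average of translates of $-\eta'(t-T)$. Its integral is $1$, which proves $(1)$.

On $C_k\times B_k$ we have $\ell\ge t$ and $|y|^2\le e^{-t}$, so $\Psi\lesssim e^{-bt}$. We claim that $\Gamma\lesssim1$ at both ends of $C_k$. At the first end this holds because $t_0$ is fixed. At the second end, \eqref{rho} gives $\rho\lesssim e^{-2MT}$, while $t=2T$. Now Proposition \ref{PQ}$(2)$, \eqref{path} and the Cauchy--Schwarz inequality yield
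\[
\Bigl|\int_{C_k}Q(\dbar u)\Bigr|^2\lesssim\Bigl(\int_{t_0}^{2T}e^{2T-t-bt}\,dt+2MTR\,e^{-2bT}+1\Bigr)\|u\|_y^2\lesssim e^{2T}\|u\|^2_y .
\]
The volume of $B_k$ is $\approx e^{-2(n-q-2)T}$. Averaging over $B_k$ proves $(2)$.
\end{proof}

For a bounded sequence $c=(c_k)$, put
\[
f^c=\sum_kc_k\,e^{(n+1)T_k}f_k .
\]
By Lemma \ref{small} the series converges in $L^2(\hat h)$. Its sum is a $\dbar$-closed form with compact support, and is a limit of exact forms. The series is locally finite in $t$, so Lemma \ref{dual}$(1)$ gives $\Phi_k(f^c)=c_ke^{(n+1)T_k}$.

\begin{proposition}\label{stalk}
If the germ of $f^c$ is zero in $\cH^q(\hat h)_0$, then $c_k\to0$. The $\mathcal{O}_0$-module $\cH^q(\hat h)_0$ is not finitely generated.
\end{proposition}

\begin{proof}
If $f^c=\dbar u$ near $0$ with $u\in L^2(\hat h)$, then $|c_k|\lesssim e^{-T_k}$ by Lemma \ref{dual}$(2)$.

Suppose that the stalk is finitely generated. As $\mathcal{O}_0$ is Noetherian, the submodule generated by all the $f^c$ is generated by finitely many of them, say those belonging to $c^1,\dots,c^p$. For each $c$ we then have
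\[
f^c=\sum_{i=1}^p\varphi_if^{c^i}+\dbar u
\]
on some polydisc, with $\varphi_i$ holomorphic and $u\in L^2(\hat h)$. The form $f^{c^i}/\mu$ is $\mathbb{T}$-invariant. The average of $\varphi_i$ over $\mathbb{T}$ is $\varphi_i(0,0,y)$, whose mean over $B_k$ is $\varphi_i(0)$. Also $\int_{C_k}Qf^{c^i}$ is constant on $B_k$. Hence $\Phi_k(\varphi_if^{c^i})=\varphi_i(0)\Phi_k(f^{c^i})$.

Lemma \ref{dual}$(2)$ now shows that the sequence $c-\sum\varphi_i(0)c^i$ tends to zero. This is impossible for all $c$, because the space of bounded sequences modulo null sequences is infinite-dimensional.
\end{proof}

Adding to $h$ a trivial summand with a smooth metric makes $\cL^\bullet(\hat h)$ a direct summand of the new twisted complex. Proposition \ref{stalk} therefore proves Theorem \ref{main2} for $2\le q\le n-2$.

\begin{proof}[\indent\sc Proof of Theorem \ref{main1}]
Fix $o\in X$. Let $h_A$ be the Fubini--Study metric on $A$, with norm $\|\cdot\|$ and curvature form $\omega$. Choose sections $S_0,\dots,S_n$ of $A$ with $S_0(o)\ne0$, such that $S_1/S_0,\dots,S_n/S_0$ are coordinates $(z,w,y)$ centered at $o$. Choose $m_1$ such that $F\otimes A^{m_1}$ is generated by sections $v_1,\dots,v_p$, of which the first $r$ form a frame at $o$. Put $v_0=v_1+\dots+v_q$.

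The dual metric in Definition \ref{defmodel} has the form $\sum_{a=0}^qg_a|\xi_a|^2$. In the formulas for the $g_a$, replace the squared modulus of each coordinate $S_i/S_0$ by $\|S_i\|^2$. We obtain continuous functions $\tilde g_a$ on $X$, with $\tilde g_a\approx g_a$ near $o$. They are built by sums, products and positive powers, and the exponents in the series $\rho$ are bounded. Hence $\log\tilde g_a$ is $m_2\omega$-psh for some integer $m_2$. Define a metric $h'$ on $F\otimes A^{m_1}$ by
\begin{equation}\label{global}
|\xi|^2_{h'^*}=\sum_{a=0}^q\tilde g_a|(\xi,v_a)|^2+\sum_{a=q+1}^r|(\xi,v_a)|^2 .
\end{equation}
Then $h'\otimes h_A^{m_2}$ is locally of the form \eqref{sections}. For $m>m_1+m_2$, the metric $h=h'\otimes h_A^{m-m_1}$ on $E$ is strictly positively curved and satisfies $(1)$.

Near $o$, the metric $h^{[\ep]}$ is comparable to an orthogonal direct sum with first summand $\hat h$. The forms $u_k$ and $f^c$ extend by zero to $X$. Each $f^c$ lies in the closure of the range of $\dbar$. By Proposition \ref{stalk}, it lies in the range only if $c_k\to0$. This proves $(2)$.
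\end{proof}

\begin{proof}[\indent\sc Proof of Corollary \ref{smooth}]
Suppose that along a subsequence there are at most $p$ eigenvalues in $[0,c]$. Choose closed forms $\alpha_0,\dots,\alpha_p$ with linearly independent classes in $H^{n,q}_{(2)}(X,h)$. For each $j$ there is a unit vector $a^j\in\C^{p+1}$ such that $\sum_i a_i^j\alpha_i$ is $h_j$-orthogonal to the corresponding eigenforms. By Hodge theory for $h_j$, this form equals $\dbar\beta_j$, where
\[
\|\beta_j\|_{h_j}^2\le c^{-1}\Bigl\|\sum_i a^j_i\alpha_i\Bigr\|_{h_j}^2\le C .
\]
Here $C$ is independent of $j$ because $h_j\le h$. Passing to a subsequence, we may assume that $a^j\to a\ne0$ and that $\beta_j\to\beta$ weakly in $L^2(h_1)$. Then $\|\beta\|^2_{h_j}\le C$ for every $j$, so $\beta\in L^2(h)$ by monotone convergence. The equation $\dbar\beta=\sum a_i\alpha_i$ contradicts the choice of the $\alpha_i$.

For the last assertion, replace each $\|S_i\|^2$ in \eqref{global} by $\|S_i\|^2+1/j$, and add $j^{-1}\sum_a|(\xi,v_a)|^2$, summed over all the generating sections. These dual metrics are smooth, positive definite and decrease to $h'^*$. The logarithms of their coefficients remain $m_2\omega$-psh. Dualizing and tensoring with $h_A^{m-m_1}$ gives the required $h_j$.
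\end{proof}

\begin{remark}
For $\ep=0$ we can take $\nu=0$. Let $h_{\rm alg}$ be the model metric with $\rho$ replaced by $1$. It is induced by finitely many polynomial sections, as in \cite[Theorem 1.1]{Hos}. By \eqref{rho} we have $L^{-M}\lesssim\rho\lesssim1$ near the origin, so
\[
h_{\rm alg}\lesssim h\lesssim(-\log|z|^2)^M\,h_{\rm alg}.
\]
Thus a logarithmic perturbation of a metric induced by sections can already have infinite-dimensional cohomology.
\end{remark}

\section{A metric whose first cohomology sheaf is not coherent}\label{first}

We now prove the remaining case of Theorem \ref{main2}. It suffices to treat rank two. We use the model of Section \ref{model} with $q=2$ and $n\ge5$, but we study forms of degree one. Take $\nu\ge1$, $b=0$, $M=7d$, and
\begin{gather*}
\rho=\Bigl(\frac{\log L}{L}\Bigr)^{1/\delta},\qquad
W=e^\psi=\sum_{k\ge1}R_{k-1}^{-1/2}\,|w|^{2/R_k}\Bigl|y_1-\frac1k\Bigr|^4,
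\end{gather*}
where $R_0=1$ and $R_k=e^{2R_{k-1}}$. The function $\log\log L-\log L$ is convex and decreasing for $L\ge e^2$, so $\rho$ is log-psh near the origin.

We regard $W$ as a function $W(t,y)$. It is bounded and decreasing in $t$, and $W(t-1,y)\le eW(t,y)$. Using the $k$-th term for $R_{k-1}\le t\le R_k$, we find
\begin{equation}\label{Wlower}
W(t,y)\gtrsim t^{-1/2}\qquad\text{locally uniformly for }y_1\notin\R .
\end{equation}
At $t_k=R_{k-1}^2$, the terms before and after the $k$-th have sum $O(e^{-R_{k-1}})$. Hence
\begin{equation}\label{Wupper}
W(t_k,y)\lesssim|y_1-1/k|^4+r_k^4,\qquad r_k:=e^{-R_{k-1}/4}.
\end{equation}

\begin{lemma}\label{period}
Let $f\in L^2(U'\times V,\hat h)$ be a $\dbar$-closed form of degree one. The limit
\[
\Lambda f(y)=\lim_{t\to\infty}Qf(\ell,t,y)
\]
exists in $L^2(V)$, is independent of the large number $\ell$, and is holomorphic. It vanishes if $f=\dbar u$ with $u\in L^2(U'\times V,\hat h)$. For all large $t$ and almost every $y$,
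\begin{equation}\label{Lambda}
|\Lambda f(y)|^2\lesssim t^2\,W(t,y)\,\|f\|_y^2 .
\end{equation}
\end{lemma}

\begin{proof}
For the present data,
\[
\Psi\lesssim W(t,y)\Bigl(\frac{\log\ell}{\ell}+e^{-\delta Mt}\Bigr),\qquad\Gamma\lesssim1+\Bigl(\frac{\log\ell}{\ell}\Bigr)^{1/\delta}e^{Mt}.
\]
Proposition \ref{PQ}$(1)$ gives $dQf=Pf$. Integrating the estimate for $P_tf$, we get
\begin{equation}\label{cauchy}
|Qf(\ell,t',y)-Qf(\ell,t,y)|^2\lesssim e^{\ell-t}\,W(t,y)\|f\|_y^2\qquad(t'\ge t).
\end{equation}
So the limit exists almost everywhere and in $L^2(V)$.

Let $t\ge\ell$ and $D=te^{\delta Mt}$. Then $\Gamma(D,t)\lesssim1$, and the integral of $\Psi(\cdot,t,y)$ over $[\ell,D]$ is $\lesssim t^2W(t,y)$. Estimating $Qf$ at $(D,t)$ and integrating $P_\ell f$ from $\ell$ to $D$, we obtain $|Qf(\ell,t,y)|^2\lesssim t^2W(t,y)\|f\|^2_y$. Together with \eqref{cauchy}, this proves \eqref{Lambda}.

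Let $f^{(i)}$ be the coefficient of $d\bar y_i$ in $f$. Since $f$ is closed, $\partial\tilde f/\partial\bar y_i=d\widetilde{f^{(i)}}$ in the sense of distributions. Integrate this over an initial segment of each ray $F_a$, and let its length tend to infinity. By \eqref{decay} the integrals converge in $L^2(V)$ and the far endpoints contribute nothing. This proves the first of the identities
\[
\frac{\partial Qf}{\partial\bar y_i}=Pf^{(i)},\qquad Q(\dbar u)=Pu,\qquad Qf\big|_{\ell}^{\ell'}=\int_\ell^{\ell'}P_\ell f\,d\ell .
\]
The other two follow from Proposition \ref{PQ}$(1)$. For fixed $\ell$ and $\ell'$, all the right sides are square integrable in $(t,y)$ by parts $(2)$ and $(3)$ of that proposition. They therefore tend to zero in $L^2(V)$ along some sequence $t\to\infty$. The remaining assertions follow.
\end{proof}

Since $\ell$ can be taken arbitrarily large, $\Lambda$ is compatible with shrinking $U'$ and $V$. By \eqref{Lambda}, it is continuous for the $L^2$ norms.

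\begin{lemma}\label{zero}
If $V$ is a polydisc centered at $0$, then $\Lambda f=0$ for every $f$ as in Lemma \ref{period}.
\end{lemma}

\begin{proof}
By \eqref{Wupper} and \eqref{Lambda}, the integral of $|\Lambda f|^2$ over $V\cap\{|y_1-1/k|\le r_k\}$ is $\lesssim t_k^2r_k^4\|f\|^2_{\hat h}$. Write $y=(y_1,y'')$ and fix $y''$. The mean value inequality gives
\[
|\Lambda f(1/k,y'')|\lesssim t_kr_k=R_{k-1}^2e^{-R_{k-1}/4}.
\]
This decays faster than every power of $1/k$. A holomorphic function of $y_1$ with this property cannot have finite order at $0$, so it vanishes identically.
\end{proof}

\begin{lemma}\label{one}
If $V$ is a small neighborhood of a point with $y_1\notin\R$, there is a $\dbar$-closed form $\alpha\in L^2(U'\times V,\hat h)$ of degree one with $\Lambda\alpha=1$.
\end{lemma}

\begin{proof}
On $\{w\ne0\}$ put
\[
\beta=\eta\bigl(t^{-1}\log L\bigr)\,\tau,\qquad\alpha=\dbar\beta .
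\]
On the support of $\beta$ we have $L\le e^t$. Since $1/\delta\le d$, it follows that $\rho^{-\delta}\le e^t$ and $\gamma\ge e^{(M-d)t}$. Thus $\gamma^{-1/(2d)}\le e^{-3t}$. Where the cut-off is not locally constant, we have $e^{t/2}\le L\le e^t$, so $|w|^{-1}\le L\lesssim(L|z|)^{-1}$. Consequently
\[
\bigl|\dbar\eta(t^{-1}\log L)\bigr|\lesssim(tL|z|)^{-1}.
\]
By Proposition \ref{tau}$(2)$, for fixed $(w,y)$ the integral of $|w|^2W|\alpha|^2_{\hat h}$ over $z$ is at most a constant times
\[
\int_{e^{t/2}}^{e^t}\frac{1}{t^2L^2}\cdot\frac{L}{\log L}\,dL+e^t\cdot e^t\cdot e^{-3t}\lesssim t^{-2}.
\]
By \eqref{Wlower}, we get $\|\alpha\|_{\hat h}^2\lesssim\int_1^\infty t^{-3/2}\,dt<\infty$. Lemma \ref{extension} shows that $\alpha$ is closed across $\{w=0\}$.

The form $\beta$ is square integrable where $t$ is bounded, and the proof of Proposition \ref{PQ} is local in $t$. Hence $Q\alpha=P\beta$. For fixed $\ell$ and large $t$, this equals $1$ by Proposition \ref{tau}$(1)$.
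\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{main2} in degree one]
Suppose that $\cH^1(\hat h)$ is of finite type near $0$. Then on a small polydisc centered at $0$ there are closed forms $f_1,\dots,f_p\in L^2(\hat h)$ whose classes generate every stalk. Choose a point $(0,0,y^*)$ of this polydisc with $y_1^*\notin\R$. Near it, the form of Lemma \ref{one} can be written as
\[
\alpha=\sum\varphi_if_i+\dbar u,
\]
with $\varphi_i$ holomorphic and $u\in L^2(\hat h)$. By Lemma \ref{zero}, $\Lambda(\varphi f_i)=0$ for every polynomial $\varphi$. Approximating $\varphi_i$ by its Taylor polynomials on a smaller neighborhood, and using the continuity of $\Lambda$, we get $\Lambda(\varphi_if_i)=0$. Since $\Lambda(\dbar u)=0$, this contradicts $\Lambda\alpha=1$.
\end{proof}

\section{Finiteness with a loss of integrability}\label{positive}

We end by showing that the obstructions become finite in number if some integrability is given up. The argument combines Demailly's approximation \cite{Dem92} with a resolution of singularities. Compare \cite{Zou}, \cite{Wu} for results in degree zero under additional assumptions on the singularities.

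\begin{proposition}
Let $h$ be a positively curved metric on a bundle over a compact complex manifold $X$. Let $p>2$ and $q\ge1$. In the space of $\dbar$-closed $(n,q)$-forms $f$ with $|f|_h\in L^p$, there is a subspace of finite codimension on which $\dbar u=f$ has a solution with $|u|_h\in L^1$. If $q=1$, one can take $|u|_h\in L^2$.
\end{proposition}

\begin{proof}
Choose an integer $m\ge p/(p-2)$, and let $\mathcal{J}$ be the multiplier ideal of $(\det h)^m$. A partition of unity gives a function $B$ on $X$ which is locally $\approx|g|^{2/m}\det h$, where $g$ is a finite system of generators of $\mathcal{J}$. By definition of $\mathcal{J}$, we have $B\in L^m$. We also have $B\gtrsim1$, by the Ohsawa--Takegoshi lower bound in Demailly's approximation theorem \cite[Proposition 3.1]{Dem92}. H\"older's inequality shows that $f\in L^2(Bh)$.

Let $\pi\colon Y\to X$ be a modification, with $Y$ smooth, such that $\mathcal{J}\mathcal{O}_Y$ is invertible. If $s$ is a local generator, then
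\[
\pi^*(Bh)\approx|s|^2h_1,\qquad h_1:=\pi^*(h\det h)\,|s|^{-2(1-1/m)}.
\]
Multiplication by $s$ is an isomorphism from $\cL^\bullet(\pi^*(Bh))$ to $\cL^\bullet(h_1)$. For the inverse we use Lemma \ref{extension}, which applies because $\pi^*(Bh)$ is bounded below. By Proposition \ref{known}, $\cL^\bullet(\pi^*(Bh))$ is a fine resolution of a coherent sheaf. Its global cohomology is therefore finite-dimensional.

Choose Hermitian metrics $\omega$ on $X$ and $\omega_Y\ge\pi^*\omega$ on $Y$. Outside the exceptional set, let $a_1,\dots,a_n\ge1$ be the eigenvalues of $\omega_Y$ with respect to $\omega$. An $(n,j)$-form $v$, with components $v_I$ in an $\omega$-orthonormal eigenframe, satisfies
\[
|v|^2_{\omega_Y}\,dV_{\omega_Y}=\sum_{|I|=j}|v_I|^2\prod_{i\in I}a_i^{-1}\,dV_\omega .
\]
Thus $\pi^*f$ is square integrable, and it is closed by Lemma \ref{extension}. For $f$ in a subspace of finite codimension, we have $\pi^*f=\dbar v$ with $v\in L^2(\pi^*(Bh))$. Then $u=\pi_*v$ solves $\dbar u=f$. The last formula and the Cauchy--Schwarz inequality give
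\[
\Bigl(\int_X|u|_h\,dV_\omega\Bigr)^2\lesssim\|v\|^2\int_Y\omega_Y^{q-1}\wedge\pi^*\omega^{n-q+1}<\infty .
\]
If $q=1$, the same formula with $j=0$ gives $|u|_h\in L^2$.
\end{proof}

\end{document}
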